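\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\Ie}{\mathcal{I}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\We}{\mathcal{W}}

\title{\textbf{Non-self-adjoint graphs by substitution}}
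\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short proofs of the similarity theorem and of the Riesz basis theorem of Hussein, Krej\v{c}i\v{r}\'{i}k and Siegl for Laplacians on finite metric graphs. A function on the graph is read from all edge ends at once, as a single vector-valued function. The similarity theorem, which is their main result, then amounts to a linear substitution. A second substitution, of Volterra type, turns every m-sectorial Laplacian into a bounded perturbation of a self-adjoint one. This yields a Riesz basis of invariant subspaces, with uniformly bounded dimensions, without the theorem of Agranovich.
\end{abstract}

\tableofcontents

\section{Introduction}

A Laplacian on a finite metric graph is specified by two matrices $A,B$ which couple the boundary values at the vertices. If it is not self-adjoint, one looks for a replacement for the spectral theorem. The best replacement is \emph{quasi-self-adjointness}, that is, similarity to a self-adjoint operator. A weaker one is a Riesz basis of finite-dimensional invariant subspaces.

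Hussein, Krej\v{c}i\v{r}\'{i}k and Siegl~\cite{HKS} proved a theorem of each kind. Their main result \cite[Thm.~6.2, Cor.~6.3]{HKS} says that, for equal internal edge lengths, a block diagonal similarity of the boundary matrices lifts to a similarity of the Laplacians. Hussein~\cite{Hus} later used it, under the name of a generalised reflection principle, to characterise the quasi-self-adjoint Laplacians on non-compact star graphs. The other theorem \cite[Thm.~5.1]{HKS} provides a Riesz basis for m-sectorial boundary conditions on compact graphs. It is deduced there from an abstract theorem of Agranovich~\cite{Agr}.

We prove both theorems at full strength, but the two simplifications are of different sizes. The original proof of the main result is already elementary, and the similarity transform is prescribed by the statement. Our proof has the same mechanism, and we claim economy for it rather than a new idea. One substitution replaces the separate trace formulae for external and internal edges and the two domain inclusions. For the Riesz basis theorem the method is different: an explicit transform and one contour integral replace the theorem of Agranovich. No result of~\cite{HKS} is used.

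Section~\ref{sec:graphs} fixes the notation and states the two standard facts on self-adjoint graph Laplacians which we quote. The main result is proved in Section~\ref{sec:sim} and the Riesz basis theorem in Section~\ref{sec:riesz}. These two sections are independent of each other.

\section{Laplacians and boundary conditions}\label{sec:graphs}

\paragraph{Graph as a family of intervals}
A finite metric graph has a finite set $\Ie$ of internal edges $[0,a_i]$, $a_i>0$, and a finite set $\Ee$ of external edges $[0,\infty)$. It is \emph{compact} if $\Ee=\emptyset$. We write $\He$, $\We$ and $\De$ for the direct sums, over all edges, of the spaces $L^2$, $W^{1,2}$ and $W^{2,2}$, respectively. There are $d=\abs{\Ee}+2\abs{\Ie}$ edge ends, and they label the coordinates of
\[
 \Ke=\C^{\abs{\Ee}}\oplus\C^{\abs{\Ie}}\oplus\C^{\abs{\Ie}} .
\]

\paragraph{Function as a vector}
The \emph{profile} of $\psi\in\He$ lists the values of $\psi$ at distance $x$ from the edge ends:
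\begin{equation}\label{profile}
 u(x)=\begin{bmatrix}
 \{\psi_e(x)\}_{e\in\Ee}\\
 \{\psi_i(x)\}_{i\in\Ie}\\
 \{\psi_i(a_i-x)\}_{i\in\Ie}
 \end{bmatrix}\in\Ke,
 \qquad 0\le x<\min_{i\in\Ie}a_i ,
\end{equation}
where $\min\emptyset=\infty$. For $\psi\in\De$, the vectors $u(0)$ and $u'(0)$ are exactly the vectors $\underline{\psi}$ and $\underline{\psi}'$ of boundary values and inward derivatives used in~\cite{HKS}. Given arbitrary linear maps $A,B$ in $\Ke$, the Laplacian is defined by
\begin{equation}\label{AB}
 \Delta(A,B)\psi=\psi'',\qquad
 \Dom\Delta(A,B)=\{\psi\in\De\mid Au(0)+Bu'(0)=0\}.
\end{equation}

\paragraph{Classes of boundary conditions}
If $k\ne0$ and $A+ikB$ is invertible, the Cayley transform of $A,B$ is
\[
 \mathfrak{S}(k,A,B)=-(A+ikB)^{-1}(A-ikB).
\]
Boundary conditions are \emph{m-sectorial} if $A=P+L$ and $B=P^\perp$, where $P$ is an orthogonal projector in $\Ke$, $P^\perp=\one-P$ and $L=P^\perp LP^\perp$.

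\paragraph{Self-adjoint Laplacians}
We quote the following two facts.
\begin{itemize}
\item[(F1)] If the $d\times2d$ matrix $(A,\,B)$ has rank $d$ and $AB^*$ is Hermitian, then $\Delta(A,B)$ is self-adjoint~\cite{KS}.
\item[(F2)] The operator $-\Delta(P,P^\perp)$ is the self-adjoint operator associated with the form $\norm{\psi'}^2$ on $\{\psi\in\We\mid Pu(0)=0\}$, see \cite[Thms.~6 and~9]{Ku}.
\end{itemize}
The boundary conditions need not be local, since identifying all the vertices does not change~\eqref{AB}.

\section{Quasi-self-adjointness for equal edge lengths}\label{sec:sim}

Mixing congruent pieces of a function by a constant matrix is the transplantation method of spectral geometry, which goes back to Buser~\cite{Bus}. For metric graphs we refer to Band, Parzanchevski and Ben-Shach~\cite{BPB}. The map $\Phi_G$ below, and its use for quasi-self-adjointness, are taken from~\cite{HKS}. In this section $a_i=a$ for all $i\in\Ie$.

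\subsection{Matrices as multiplication operators}
Equality of the lengths gives
\[
 \He=L^2\big((0,\infty);\C^{\abs{\Ee}}\big)\oplus L^2\big((0,a);\C^{\abs{\Ie}}\big),
\]
and $\De$ is the same sum with $W^{2,2}$ in place of $L^2$. For invertible matrices $G(\Ee)$ and $G(\Ie)$ of sizes $\abs{\Ee}$ and $\abs{\Ie}$, put
\begin{equation}\label{G}
 G=\diag\big(G(\Ee),G(\Ie),G(\Ie)\big),\qquad
 \Phi_G(\psi_\Ee,\psi_\Ie)=\big(G(\Ee)\psi_\Ee,\,G(\Ie)\psi_\Ie\big).
\end{equation}

\subsection{The main result}
The case $C=G^{-1}$ of the following statement is \cite[Thm.~6.2]{HKS}.

\begin{theorem}\label{thm:main}
Let $A,B$ be linear maps in $\Ke$, let $G$ be as in~\eqref{G}, and let $C$ be an invertible map in $\Ke$. If $A'=CAG$ and $B'=CBG$, then $\Delta(A,B)$ and $\Delta(A',B')$ are similar, with
\[
 \Phi_{G^{-1}}\,\Delta(A,B)\,\Phi_G=\Delta(A',B').
\]
\end{theorem}

\begin{proof}
The maps $\Phi_G$ and $\Phi_{G^{-1}}$ are mutually inverse multiplications by constant matrices. Hence they are bounded, preserve $\De$ and commute with differentiation. By~\eqref{profile}, $\Phi_G$ replaces the profile $u$ by $Gu$. Therefore
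\begin{align*}
 \Phi_G\psi\in\Dom\Delta(A,B)
 &\iff \psi\in\De\ \text{ and }\ AGu(0)+BGu'(0)=0\\
 &\iff \psi\in\Dom\Delta(A',B'),
\end{align*}
and for such $\psi$ one has $\Phi_{G^{-1}}(\Phi_G\psi)''=\psi''$.
\end{proof}

Both parts of \cite[Cor.~6.3]{HKS} are obtained by choosing $C$.

\begin{corollary}\label{cor:main}
Let $G$ be as in~\eqref{G}.
\begin{enumerate}
\item Suppose that $\mathfrak{S}(k,A,B)=G^{-1}UG$, and set $A_U=-\frac12(U-\one)$ and $B_U=\frac1{2ik}(U+\one)$. Then
\[
 \Delta(A,B)=\Phi_{G^{-1}}\,\Delta(A_U,B_U)\,\Phi_G .
\]
If $U$ is unitary and $k$ is real, then $\Delta(A_U,B_U)$ is self-adjoint.
\item Suppose that $P,L$ and $P',L'$ define m-sectorial boundary conditions, with $P=G^{-1}P'G$ and $L=G^{-1}L'G$. Then
\[
 \Delta(P+L,P^\perp)=\Phi_{G^{-1}}\,\Delta\big(P'+L',(P')^\perp\big)\,\Phi_G .
\]
If $L'$ is Hermitian, then $\Delta(P'+L',(P')^\perp)$ is self-adjoint.
\end{enumerate}
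\end{corollary}

\begin{proof}
For the first part take $C=(A+ikB)G^{-1}$. Then $CG=A+ikB$ and $CUG=-(A-ikB)$, so $CA_UG=A$ and $CB_UG=B$, and Theorem~\ref{thm:main} applies. For unitary $U$ and real $k$, the hypotheses of (F1) follow from $A_U+ikB_U=\one$ and $A_UB_U^*=(U-U^*)/(4ik)$.

For the second part take $C=G^{-1}$. The hypotheses of (F1) follow from $(P'+L')P'+(P')^\perp=\one$ and $(P'+L')(P')^\perp=L'$.
\end{proof}

\begin{remark}
The proof in~\cite{HKS} takes $k>0$, and the self-adjointness assertion does need $k$ to be real. On a half-line, $U=i$ gives the condition $\psi'(0)=-k\psi(0)$. For $k=1+i$, the function $e^{-kx}$ is then an eigenfunction with a non-real eigenvalue.
\end{remark}

\begin{remark}[Unequal lengths and reversed edges]
On an arbitrary finite graph, let $\ell_p\in(0,\infty]$ be the length of the edge with end $p$, and let $\bar p$ be the opposite end, with $\bar p=p$ on external edges. Continuing each component of~\eqref{profile} along its whole edge identifies $\He$ with the families $u_p\in L^2(0,\ell_p)$ such that $u_{\bar p}(x)=u_p(\ell_p-x)$ on internal edges. Suppose that an invertible matrix $G$ commutes with $\diag(1/\ell_p)$ and with the permutation $p\mapsto\bar p$. This means that $G_{pq}=0$ for $\ell_p\ne\ell_q$ and $G_{\bar p\bar q}=G_{pq}$, and $G^{-1}$ has the same properties. Thus $u\mapsto Gu$ is a bijection of these families, and the proof of Theorem~\ref{thm:main} applies with this map as $\Phi_G$.
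\end{remark}

\subsection{Application to a point interaction}
\begin{example}[The guiding example of {\cite[Sec.~6.4]{HKS}}]
On two half-lines, and for $\tau\in[0,\pi/2)$, take
\[
 A=\begin{bmatrix}1&-e^{i\tau}\\0&0\end{bmatrix},\qquad
 B=\begin{bmatrix}0&0\\1&e^{-i\tau}\end{bmatrix},\qquad
 G=\begin{bmatrix}1&e^{i\tau}\\-e^{i\tau}&1\end{bmatrix}.
\]
Then $\det G=1+e^{2i\tau}\ne0$, $AG=\diag(1+e^{2i\tau},0)$ and $BG=\diag(0,2\cos\tau)$. By Theorem~\ref{thm:main} with $C=\one$, the operator $\Delta(A,B)$ is similar to the direct sum of a Dirichlet and a Neumann Laplacian. No Cayley transform has to be computed.
\end{example}

\section{Riesz basis for m-sectorial conditions}\label{sec:riesz}

In this section the edge lengths are arbitrary. We fix m-sectorial boundary conditions and write
\[
 H_L=-\Delta(P+L,P^\perp),\qquad H_0=-\Delta(P,P^\perp).
\]
Subspaces $\mathcal N_n\subset\He$ form a \emph{Riesz basis} if every $f\in\He$ has a unique expansion $f=\sum_nf_n$ with $f_n\in\mathcal N_n$, and this series converges unconditionally. The image of an orthogonal decomposition of $\He$ under a bounded and boundedly invertible operator is such a basis.

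The following is \cite[Thm.~5.1]{HKS}, with a bound on the dimensions added.

\begin{theorem}\label{thm:riesz}
On a compact graph, $H_L$ has compact resolvent, and hence purely discrete spectrum. There is a Riesz basis of finite-dimensional invariant subspaces of $H_L$, all of which, except possibly one, have dimension at most $2\abs{\Ie}+2$.
\end{theorem}

In~\cite{HKS}, and later in~\cite{BKL}, the boundary term is treated as a perturbation of forms, which leads to the borderline case of the theorem of Agranovich. Other abstract criteria for form perturbations are given in~\cite{MS}. We instead remove $L$ from the boundary conditions.

The transform which does this is a cut-off, matrix-valued variant of a familiar device. Bondurant and Fulling~\cite{BF} relate Robin to Dirichlet conditions by an integral operator commuting with the second derivative, and Fulling~\cite{Ful} does so on star graphs. On an interval, Krej\v{c}i\v{r}\'{i}k, Siegl and \v{Z}elezn\'{y}~\cite{KSZ} obtain similarity transforms of the form identity plus integral operator, but their general construction starts from the known Riesz basis property.

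\subsection{From boundary terms to bounded perturbations}

\begin{proposition}\label{prop:volterra}
On any finite metric graph there are bounded operators $\Omega$ and $V$, with $\Omega$ boundedly invertible, such that $\Omega H_L\Omega^{-1}=H_0+V$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ with $2\delta<\min_ia_i$ and $\delta\norm{L}<1$, and put $\chi(x)=(1-x/\delta)^2$. The segments of length $\delta$ at the edge ends are disjoint, so a profile can be prescribed freely on $[0,\delta]$. If $\psi\in\He$ has profile $u$, let $J\psi$ be the function which vanishes outside these segments and has profile
\[
 (Ju)(x)=L\int_x^\delta\chi(y)u(y)\,dy,\qquad 0\le x\le\delta .
\]
Since $\norm{J}\le\delta\norm{L}<1$, the operator $\Omega=\one-J$ is boundedly invertible.

We have $(Ju)(\delta)=0$, $(Ju)'=-L\chi u$ and $\chi(\delta)=0$. Thus $J$ maps $\He$ into $\We$ and $\We$ into $\De$. In particular $\Omega\De\subset\De$. Conversely, if $\Omega\psi\in\De$, then $\psi=\Omega\psi+J\psi$ lies in $\We$, and by the same identity it lies in $\De$. For $\psi\in\De$, the profile $v=u-Ju$ of $\Omega\psi$ satisfies
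\[
 Pv(0)+P^\perp v'(0)=(P+L)u(0)+P^\perp u'(0),
\]
because $PL=0$, $P^\perp L=L$ and $\chi(0)=1$. Hence $\Omega\Dom H_L=\Dom H_0$.

Finally, two integrations by parts, with $\chi(\delta)=\chi'(\delta)=0$, give
\[
 (Ju'')(x)-(Ju)''(x)=2\chi'(x)Lu(x)+L\int_x^\delta\chi''(y)u(y)\,dy .
\]
The right-hand side, extended by zero, defines a bounded operator $R$ in $\He$. So $\Omega H_L=H_0\Omega+R$ on $\Dom H_L$, and we take $V=R\Omega^{-1}$.
\end{proof}

\subsection{Gaps and spectral projectors}

\begin{lemma}\label{lem:gaps}
On a compact graph, $H_0$ is non-negative and has compact resolvent. There are numbers $0<r_1<r_2<\dots$ outside $\sigma(H_0)$, tending to infinity, such that
\[
 \sum_n g_n^{-2}<\infty,\qquad\text{where}\quad g_n=\dist\big(r_n,\sigma(H_0)\big),
\]
and each interval $(r_n,r_{n+1})$ contains at most $2\abs{\Ie}+2$ eigenvalues of $H_0$, counted with multiplicity.
\end{lemma}

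\begin{proof}
By (F2), the form of $H_0$ lies between those of the decoupled Neumann and Dirichlet Laplacians on the edges. The minimax principle gives the first assertion. It also shows that, for $k\ge0$, the number $N(k)$ of eigenvalues in $[0,k^2]$ lies between $\sum_i\lfloor a_ik/\pi\rfloor$ and $\sum_i(\lfloor a_ik/\pi\rfloor+1)$. With $h=\pi/\sum_ia_i$, it follows that
\begin{equation}\label{weyl}
 \abs{N(k)-k/h}\le\abs{\Ie}.
\end{equation}
For $n\ge1$, the interval $(nh,(n+1)h)$ thus contains at most $2\abs{\Ie}+1$ square roots of eigenvalues. Divide it into $2\abs{\Ie}+2$ equal open intervals, let $k_n$ be the midpoint of one containing no such root, and set $r_n=k_n^2$. Every eigenvalue $\lambda$ satisfies
\[
 \abs{\lambda-r_n}=\abs{\sqrt\lambda-k_n}\,(\sqrt\lambda+k_n)\ge\frac{h}{4\abs{\Ie}+4}\cdot nh ,
\]
which proves the summability. The last assertion follows from~\eqref{weyl} and $k_{n+1}-k_n\le2h$.
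\end{proof}

It remains to treat a bounded perturbation across growing gaps. The argument for this is classical, see Schwartz~\cite{Sch} and Kato \cite[Sec.~V.4]{Kato}, and we give it in full.

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
The assertions are invariant under similarity, so by Proposition~\ref{prop:volterra} we may replace $H_L$ by $H_0+V$. Discarding finitely many $r_n$ and renumbering, we arrange that
\[
 \theta:=8\norm{V}\Big(\sum_ng_n^{-2}\Big)^{1/2}<1 .
\]
Parametrise the circle $\abs{z}=r_n$ by arc length, $z=r_ne^{it/r_n}$ with $\abs{t}\le\pi r_n$. For $\lambda\in\sigma(H_0)\subset[0,\infty)$ one has $\abs{z-\lambda}\ge\abs{r_n-\lambda}\ge g_n$, and consequently $2\abs{z-\lambda}\ge\abs{z-r_n}\ge2\abs{t}/\pi$. Therefore
\[
 \norm{(H_0-z)^{-1}}\le\frac1{\max\{g_n,\abs{t}/\pi\}} .
\]
As $g_n\ge2\norm{V}$, the Neumann series shows that
\[
 (H_0+V-z)^{-1}=(H_0-z)^{-1}\big[\one+V(H_0-z)^{-1}\big]^{-1}
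\]
exists, is compact, and has norm at most $2\norm{(H_0-z)^{-1}}$. By the second resolvent identity, the Riesz projectors of $H_0+V$ and $H_0$ for the disc $\abs{z}<r_n$ differ in norm by at most
\begin{equation}\label{disc}
 \frac1{2\pi}\int_\R\frac{2\norm{V}\,dt}{\max\{g_n,\abs{t}/\pi\}^2}=\frac{4\norm{V}}{g_n}.
\end{equation}

Let $Q_n$ and $E_n$ be the Riesz projectors of $H_0+V$ and $H_0$, respectively, for the annulus $r_{n-1}<\abs{z}<r_n$, or for the disc $\abs{z}<r_1$ if $n=1$. Then $Q_nQ_m=0$ for $n\ne m$, and the spaces $\Ran E_n$ form an orthogonal decomposition of $\He$. The projector for an annulus is the difference of those for two discs, so~\eqref{disc} and the triangle inequality in $\ell^2$ give $\sum_n\norm{Q_n-E_n}^2\le\theta^2$. Define
\[
 Wf=\sum_nQ_nE_nf=f+\sum_n(Q_n-E_n)E_nf .
\]
By the Cauchy--Schwarz inequality, the last series converges absolutely and its norm is at most $\theta\norm{f}$. Hence $W$ is bounded and boundedly invertible. Moreover,
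\[
 WE_n=Q_nE_n=Q_nW,\qquad\text{so}\qquad \Ran Q_n=W\Ran E_n .
\]
The non-zero spaces among the invariant subspaces $\Ran Q_n$ therefore form a Riesz basis. Their dimensions are those of the spaces $\Ran E_n$. By Lemma~\ref{lem:gaps}, these are finite, and at most $2\abs{\Ie}+2$ for $n\ge2$.
\end{proof}

\end{document}
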